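\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{cont}[thm]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GW}{\widehat{\mathrm{W}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\chim}{\chi^{mot}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title{A Poincar\'e--Hopf proof of the arithmetic Yau--Zaslow formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

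\begin{abstract}
We give a short proof of the arithmetic Yau--Zaslow formula of Pajwani and P\'al by counting the zeros of a twisted $1$-form on the relative compactified Jacobian. The argument gives an exact identity in the Grothendieck--Witt ring, from which their congruence follows. We also correct the position of a norm in their statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a $K3$ surface $X$ over a field $k$ of characteristic $0$, and a complete linear system $\mathcal C=|L|\cong\PP^g_k$ on $X$ whose members are geometrically integral curves of arithmetic genus $g\geq1$. Call a member \emph{rational} if its geometric genus is $0$, and suppose throughout that the rational members are nodal. Over $\mathbb C$ and $\mathbb R$ they are counted by the following two theorems.

\begin{thm}[Yau--Zaslow \cite{YZ}, Beauville \cite{Be}]\label{complex}
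For $k=\mathbb C$, the number of rational members is the coefficient of $t^g$ in $\prod_{d\geq1}(1-t^d)^{-24}$.
\end{thm}

\begin{thm}[Kharlamov--R\u asdeaconu \cite{KR}]\label{real}
For $k=\mathbb R$, count a real rational member having $s$ solitary nodes with the sign $(-1)^s$. The total is the coefficient of $t^g$ in $\prod_{d\geq1}(1+t^d)^{-e}(1-t^{2d})^{-(24-e)/2}$, where $e$ is the Euler characteristic of $X(\mathbb R)$.
\end{thm}

Pajwani and P\'al \cite{PP} found a common refinement with values in a quotient of the Grothendieck--Witt ring $\GW(k)$. They follow Beauville's argument and treat rank, signature and discriminant separately. This requires Saito's theorems on determinants of $\ell$-adic cohomology, Jacobi sums, semialgebraic geometry, $p$-adic integration and Chow motives. Bejleri and McKean later proved the G\"ottsche formula, which is one step of the argument, in $\GW(k)$ itself, and they raised the problem of an exact Yau--Zaslow identity \cite[Theorem 1.3 and \S1.1]{BM}. We know of no proof of the whole formula other than that of \cite{PP}. The proof below works in $\GW(k)$ throughout and uses none of the tools just listed.

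\begin{notn}\label{notation}
Following \cite{PP}, let $G(X)$ be the set of closed points $q\in|L|$ for which the member $C_q\subset X_{k(q)}$ is rational, and let $\mathcal S(C_q)$ be the set of its nodes. For a node $p$, let $\alpha_p\in k(p)^\times/k(p)^{\times2}$ be the class for which the tangent cone at $p$ is $x^2=\alpha_py^2$. We write $\Tr$ for the trace transfer and $N$ for Rost's multiplicative norm \cite{Ro}, which satisfies $N\langle a\rangle=\langle Na\rangle$. Put
\begin{align*}
\mathbf W_{\mathcal C}(X)&=\sum_{q\in G(X)}\Tr_{k(q)/k}\Big\langle\prod_{p\in\mathcal S(C_q)}N_{k(p)/k(q)}(\alpha_p)\Big\rangle,\\
\mathbf B^{mot}_{\mathcal C}(X)&=\sum_{q\in G(X)}\Tr_{k(q)/k}\Big(\prod_{p\in\mathcal S(C_q)}N_{k(p)/k(q)}\big(1+\langle-2\rangle-\langle2\alpha_p\rangle\big)\Big).
\end{align*}
Let $\chim$ be the motivic Euler characteristic and $X^{(m)}$ the $m$-th symmetric power of $X$. Define $\gamma_n(X)\in\GW(k)$ by
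$$
\sum_{n\geq0}\gamma_n(X)t^n=\prod_{d\geq1}\sum_{m\geq0}\chim(X^{(m)})\langle(-1)^m\rangle t^{md}.
$$

The error ideal $J_g$ of \cite{PP} is defined for $k$ finitely generated over $\Q$. It involves the algebraic closure $k^{const}$ of $\Q$ in $k$ and an integer $\Delta(g)\geq1$, whose value will not matter. An element lies in $J_g$ if its rank and all its signatures vanish, and its discriminant comes from a quadratic character of $\mathrm{Gal}_{k^{const}}$ unramified in residue characteristics greater than $\Delta(g)[k^{const}:\Q]+1$.
\end{notn}

\begin{thm}[Arithmetic Yau--Zaslow formula]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] We have $\mathbf W_{\mathcal C}(X)=\gamma_g(X)$ in $\GW(k)$.
\item[(b)] The elements $\mathbf B^{mot}_{\mathcal C}(X)$ and $\langle(-1)^g\rangle\gamma_g(X)$ have the same image in $\GW(k(\sqrt2))$. In particular, for $k$ finitely generated over $\Q$,
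$$\mathbf B^{mot}_{\mathcal C}(X)\equiv\langle(-1)^g\rangle\gamma_g(X)\pmod{J_g}.$$
\end{enumerate}
\end{thm}

The congruence is the main theorem of \cite{PP}, read as in the next remark. Part (a) appears to be new. Its weights are the quadratic Welschinger weights of Levine \cite{Le2}, also used in \cite{KLSW}. For recent progress on evaluating the terms $\chim(X^{(m)})$, see \cite{Pa}.

\begin{rem}\label{correction}
Our statement differs in two places from Theorem 1.4 of \cite{PP} as printed. First, the series there has $\langle(-1)^d\rangle$, a misprint for the $\langle(-1)^m\rangle$ of Theorem 9.4 of that paper. Second, the factor of a node is printed as $1+N(\langle-2\rangle-\langle2\alpha_p\rangle)$, with the $1$ outside the norm. This agrees with our factor when $k(p)=k(q)$. In general it makes the congruence false, as we show in Proposition \ref{counter}, so the $1$ has to be moved inside.
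\end{rem}

As in \cite{Be}, we compute the Euler characteristic of the relative compactified Jacobian $\pi:M\to|L|$ in two ways. There are three steps.
\begin{enumerate}
\item[$(i)$] Pull back a general twisted $1$-form from $|L|$ to $M$. It has a simple zero for each rational member, and the index of this zero is the determinant of a Hessian. The other zeros contribute nothing, because near them $M$ has a nowhere vanishing vertical vector field. This replaces the Fubini theorems of \cite{PP}, which are the source of the ideal $J_g$.
\item[$(ii)$] Stratify $M$ and the Hilbert scheme $X^{[g]}$ so that corresponding strata carry affine bundles with isomorphic total spaces. This replaces the theorem of Batyrev and Kontsevich.
\item[$(iii)$] Compute $\chim(X^{[g]})$ from a cell decomposition.
\end{enumerate}

Each step draws on earlier ideas. For $g=1$, step $(i)$ is an instance of Levine's quadratic Riemann--Hurwitz formula \cite{Le}. The vanishing used in it is the simplest case of the cosection localisation of Kiem and Li \cite{KL}, and the vector fields are the infinitesimal form of the group action in \cite[\S2]{Be}. The geometry in step $(ii)$ is the Brill--Noether duality of Markman \cite{Ma} and Yoshioka \cite{Yo}, and the way integrality is used goes back to Lazarsfeld \cite{La}. We use pairs of complementary subspaces in place of their Grassmannian bundles, which avoids moduli spaces of sheaves of higher rank. Step $(iii)$ is G\"ottsche's formula \cite{Go}. We prove what we need from all of these.

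\begin{cont}
Section 2 recalls the standard properties of Euler classes and deduces a Poincar\'e--Hopf theorem for fibrations. Section 3 carries out step $(ii)$, which also supplies the coordinates used in Section 4 to finish step $(i)$. Section 5 is step $(iii)$. Section 6 proves Theorem \ref{main} and justifies Remark \ref{correction}. Theorems \ref{complex} and \ref{real} are not used, and neither is any result of \cite{PP}.
\end{cont}

\subsection{Notation and conventions}
Varieties are reduced, and locally closed subsets carry their reduced structure. An \emph{affine bundle} is a torsor under a vector bundle, so it is Zariski locally trivial. We write $\mathbb H=\langle1\rangle+\langle-1\rangle$, which equals $\langle a\rangle+\langle-a\rangle$ for every $a\in k^\times$. Two elements of $\GW(k)$ which have the same rank and agree modulo $\mathbb Z\mathbb H$ are equal. For a coherent sheaf $F$, the symbol $\chi(F)$ denotes $\sum(-1)^ih^i(F)$.

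\section{The motivic Euler characteristic and Euler classes}

We begin with the facts that we quote from quadratic enumerative geometry.

\begin{defn}\label{eulerclass}
Let $V$ be a vector bundle of rank $n$ on a smooth variety $Y$, and let $s$ be a section whose zeros lie in a closed subset $Z$. Pulling back the Thom class along $s$ gives the \emph{Euler class with supports}
$$e_Z(V,s)\in H^n_Z\big(Y,\mathcal K^{MW}_n(\det V^\vee)\big);$$
see \cite[\S2]{Le}. It is compatible with pullback and with enlarging $Z$, and for $Z=Y$ it does not depend on $s$. The cohomology group depends only on a neighbourhood of $Z$, is additive for disjoint unions of supports, and is unchanged by pullback to an affine bundle over $Y$.

Suppose that $Y$ is projective of pure dimension $n$, and that we are given a \emph{relative orientation}, that is, a line bundle $\Theta$ and an isomorphism $\det V\otimes\omega_Y\cong\Theta^{2}$. Pushing the Euler class forward to $\mathrm{Spec}(k)$ then gives the \emph{Euler number} $\mathbf n(V)\in\GW(k)$. It is a sum of contributions from the connected components of the zero locus of any section.
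\end{defn}

\begin{thm}\label{quoted}
Let $V$ be a relatively oriented bundle of rank $n=2g$ on a smooth projective variety $Y$ of pure dimension $n$.
\begin{enumerate}
\item The rank of $\mathbf n(V)$ is $\deg c_n(V)$.
\item Modulo $\mathbb Z\mathbb H$, the element $\mathbf n(V)$ is the class of the Serre duality form on $H^g(Y,\bigwedge^gV^\vee\otimes\Theta)$.
\item Near a closed point $x$ at which a section $s$ vanishes, choose \'etale coordinates $z_i$ and a frame $v_i$ of $V$ such that the orientation takes $\bigwedge v_i\otimes\bigwedge dz_i$ to a square. Write $s=\sum s_iv_i$. If $\delta=\det(\partial s_i/\partial z_j)(x)\neq0$, then $x$ is an isolated zero and contributes $\Tr_{k(x)/k}\langle\delta\rangle$ to $\mathbf n(V)$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{Le} for (1) and \cite[Corollary 1.4]{BW} for (2). Part (3) is the local index formula of \cite[\S4]{KW}; see \cite{BW,Le} for its agreement with Definition \ref{eulerclass}.
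\end{proof}

\begin{defn}
The \emph{motivic Euler characteristic} is the ring homomorphism $\chim:K_0(\mathrm{Var}_k)\to\GW(k)$ of \cite{ABOWZ}, which sends a smooth projective variety to the class of the cup product form on its Hodge cohomology. For such a variety $Y$, the Gauss--Bonnet theorem of \cite{LR} says that $\chim(Y)=\mathbf n(T_Y)$, where $T_Y$ has its canonical orientation with $\Theta=\OO_Y$. Since $\chim(\PP^1)=\mathbb H$, we have $\chim(\A^1)=\langle-1\rangle$.
\end{defn}

\begin{lemma}\label{twist}
Let $Y$ be smooth and projective of pure dimension $2g$, and let $P$ be a line bundle. Give $V=\Omega_Y\otimes P^2$ its canonical orientation, with $\Theta=\omega_Y\otimes P^{2g}$. Then $\mathbf n(V)\equiv\chim(Y)$ modulo $\mathbb Z\mathbb H$.
\end{lemma}
\begin{proof}
Contraction identifies $\bigwedge^gV^\vee\otimes\Theta=\bigwedge^gT_Y\otimes\omega_Y$ with $\Omega^g_Y$, and it respects the wedge pairings into $\omega_Y$. So Theorem \ref{quoted}(2) gives the same form for $V$ as for $T_Y$.
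\end{proof}

\begin{lemma}\label{cosection}
If there is a surjection $\sigma:V\to\OO_Y$ with $\sigma(s)=0$, then $e_Z(V,s)=0$.
\end{lemma}
\begin{proof}
After pulling back to the affine bundle $\sigma^{-1}(1)$, we may assume that $V$ has a section $w$ with $\sigma(w)=1$. On $Y\times\A^1$ we have $\sigma(s+uw)=u$, so the zeros of $s+uw$ lie in $Z\times\A^1$. Restricting its Euler class to $u=0$ and $u=1$ gives $e_Z(V,s)=e_Z(V,s+w)$. The latter class vanishes because $s+w$ has no zeros.
\end{proof}

\begin{notn}
For the rest of this section, let $B=\PP^g_k$ and let $\pi:M\to B$ be any morphism from a smooth projective variety of pure dimension $2g$. A vector field is \emph{vertical} if $d\pi$ kills it. Let $\Lambda\subset T^*B$ be the image of
$$\widetilde\Lambda=\{(x,\lambda)\in M\times_BT^*B:\lambda\circ d\pi_x=0\}.$$
It is stable under scaling, and it is closed because $\pi$ is proper.

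If $d\pi_x=0$ at a closed point $x$, then for a function $\phi$ near $\pi(x)$ the Hessian of $\phi\circ\pi$ at $x$ depends only on $d\phi_{\pi(x)}$. By linearity, each $\lambda\in T^*_{\pi(x)}B\otimes k(x)$ gives a symmetric bilinear form $h_x(\lambda)$ on $T_xM$.
\end{notn}

The next lemma is a standard microlocal form of Sard's theorem \cite[\S8.3]{KS}. For another use of $\Lambda$ in the study of Lagrangian fibrations, see \cite{dCKS}.

\begin{lemma}\label{sard}
We have $\dim\Lambda\leq g$.
\end{lemma}
\begin{proof}
Let $\theta$ be the tautological $1$-form on $T^*B$. Its pullback to $M\times_BT^*B$ has the value $\lambda\circ d\pi_x$ at $(x,\lambda)$, so it vanishes at every point of $\widetilde\Lambda$. By generic smoothness of $\widetilde\Lambda\to\Lambda$, the form $\theta$ restricts to zero on a smooth dense open subset of $\Lambda$. That subset is isotropic for the symplectic form $d\theta$.
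\end{proof}

\begin{thm}[Poincar\'e--Hopf for fibrations]\label{PH}
Let $\Sigma$ be a finite set of closed points of $M$ with the following properties.
\begin{enumerate}
\item[(a)] For each $x\in\Sigma$ we have $d\pi_x=0$. Some form $h_x(\lambda)$ is non-degenerate, and all the non-degenerate ones have the same determinant $\delta_x\in k(x)^\times/k(x)^{\times2}$.
\item[(b)] For each closed point $b\in B$ there is a vertical vector field, defined near $\pi^{-1}(b)$, which has no zeros on $\pi^{-1}(b)\setminus\Sigma$.
\end{enumerate}
Then $\chim(M)=\sum_{x\in\Sigma}\Tr_{k(x)/k}\langle\delta_x\rangle$.
\end{thm}
\begin{proof}
Fix $m\geq1$ and put $\Gamma=H^0(B,\Omega_B(2m))$. Being a cone, $\Lambda$ determines a closed subset $\Lambda_m$ of the total space of $\Omega_B(2m)$, of codimension at least $g$ by Lemma \ref{sard}. The bundle $\Omega_B(2m)$ is globally generated, so the evaluation map from $\Gamma\times B$ to its total space is smooth. The preimage of $\Lambda_m$ therefore has dimension at most $\dim\Gamma$. Hence a general $\eta\in\Gamma$ meets $\Lambda_m$ over only finitely many points of $B$. Global generation also shows that for general $\eta$ the forms $h_x(\eta(\pi(x)))$, for $x\in\Sigma$, are non-degenerate. As $k$ is infinite, we may choose $\eta$ over $k$ with both properties.

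Consider the section $s=\pi^*\eta$ of $V_m=\Omega_M\otimes\pi^*\OO(2m)$. Its zeros lie in finitely many fibres of $\pi$. It vanishes at each $x\in\Sigma$. Take \'etale coordinates $z_i$ at $x$ and a local generator $l$ of $\OO(m)$. In the frame $dz_i\otimes l^2$, the Jacobian matrix of $s$ at $x$ is the matrix of $h_x(\eta(\pi(x)))$. By Theorem \ref{quoted}(3), the zero $x$ is isolated and contributes $\Tr_{k(x)/k}\langle\delta_x\rangle$.

The remaining zeros form finitely many disjoint closed sets $Z_b\subset\pi^{-1}(b)\setminus\Sigma$. On a small neighbourhood of $Z_b$, the bundle $\pi^*\OO(2m)$ is trivial and the vector field of (b) has no zeros. Contraction with this field is a surjection $V_m\to\OO$, and it kills $s$ because the field is vertical. By Lemma \ref{cosection}, the set $Z_b$ contributes $0$. Thus
$$\mathbf n(V_m)=\sum_{x\in\Sigma}\Tr_{k(x)/k}\langle\delta_x\rangle\qquad\text{for all }m\geq1.$$
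By Lemma \ref{twist}, it only remains to compare ranks. The rank $\deg c_{2g}(V_m)$ is a polynomial in $m$, and we have just seen that it is constant for $m\geq1$. So it equals its value at $m=0$, which is $\deg c_{2g}(\Omega_M)=\deg c_{2g}(T_M)=\mathrm{rank}\,\chim(M)$.
\end{proof}

\section{Compactified Jacobians and Hilbert schemes}

We return to the $K3$ surface $X$. We have $h^0(L)=g+1$ and $h^1(L)=h^2(L)=0$.

\begin{defn}
From now on $B=|L|$, and $\pi:M\to B$ is the \emph{relative compactified Jacobian} which parametrises torsion free sheaves $F$ of rank $1$ with $\chi(F)=-1$ on the members of $|L|$. It is projective by \cite[\S8]{AK}. By \cite[Theorem 0.1 and Example 0.5]{Mu} it is open in the moduli space of simple sheaves on $X$, and it is smooth of pure dimension $2g$. There is a universal sheaf on $X\times M$: since $\chi(F)=-1$, scalars act trivially on $F\otimes\det R\Gamma(F)$, so the \'etale local universal sheaves glue after this twist.

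For $Z\in X^{[g]}$ we have $\chi(I_Z\otimes L)=1$ and $h^2(I_Z\otimes L)=0$. So $X^{[g]}$ and $M$ are the disjoint unions, over $r\geq0$, of the locally closed subvarieties
\begin{align*}
Y_r&=\{Z\in X^{[g]}:h^0(I_Z\otimes L)=r+1,\ h^1(I_Z\otimes L)=r\},\\
M_r&=\{F\in M:h^0(F)=r,\ h^1(F)=r+1\}.
\end{align*}
The strata $Y_0$ and $M_0$ are open. We identify $Z$ with the sheaf $I_Z\otimes L$.
\end{defn}

\begin{defn}
Work over $\kbar$. Let $U$ be a vector space. An extension
$$0\to U\otimes\OO_X\to E\to G\to0$$
is \emph{universal} if its class is an isomorphism $\Ext^1(G,\OO_X)^\vee\to U$. By Serre duality, this means that the connecting map $H^1(G)\to U\otimes H^2(\OO_X)$ is bijective.

A sheaf $E$ on $X$ is \emph{$r$-admissible} if it is torsion free of rank $r+1$ and determinant $L$, is generically generated by its global sections, and has $h^0(E)=2r+1$ and $h^1(E)=h^2(E)=0$. The vanishing of $h^2(E)$ is equivalent to $\Hom(E,\OO_X)=0$.
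\end{defn}

\begin{lemma}\label{BN}
The following hold over $\kbar$.
\begin{enumerate}
\item The universal extension $E$ of a sheaf $G$ in $Y_r$ or in $M_r$ is $r$-admissible.
\item Let $E$ be $r$-admissible and let $U\subset H^0(E)$ have dimension $r$ (resp.\ $r+1$). Then $U\otimes\OO_X\to E$ is injective, its cokernel $G$ lies in $Y_r$ (resp.\ $M_r$), and the resulting extension is universal.
\end{enumerate}
\end{lemma}
\begin{proof}
We use repeatedly that $\Ext^1(T,\OO_X)=0$ when $T$ has finite length.

(1) The rank and determinant are clear. Since $H^1(\OO_X)=H^2(G)=0$, the long exact sequence gives $h^0(E)=2r+1$ and $h^1(E)=h^2(E)=0$, and shows that the sections of $G$ lift to $E$. So $E$ is generically generated. Its torsion subsheaf $T$ embeds in $G$, and hence vanishes if $G\in Y_r$. If $G\in M_r$ and $T\neq0$, then $G/T$ has finite length. The extension $E/T$ of $G/T$ by $U\otimes\OO_X$ then splits, which contradicts $\Hom(E,\OO_X)=0$.

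(2) First let $Q$ be any generically generated torsion free sheaf of rank $a$. There is an injection $\OO_X^a\to Q$, so $\det Q$ is effective. If $\det Q$ is trivial, then the cokernel has finite length and splits off, so $Q\cong\OO_X^a$.

Let $E'\subset E$ be the saturation of the image of $U\otimes\OO_X$, and suppose that $E'\neq E$. The previous paragraph applies to $E'$ and to $E/E'$. The determinant of $E/E'$ is non-trivial, because $\Hom(E,\OO_X)=0$. The two determinants have product $L$, and all members of $|L|$ are integral, so $\det E'$ is trivial. Hence $E'$ is a trivial bundle. It is generically generated by $U$, so $U\otimes\OO_X\to E'$ is an isomorphism.

If $\dim U=r$, then $E'\neq E$ for reasons of rank. So the map is injective and $G$ is torsion free of rank $1$, with determinant $L$ and $\chi(G)=1$. Thus $G=I_Z\otimes L$ with $Z$ of length $g$.

If $\dim U=r+1$, then $E'=E$, since otherwise $E'$ would be a proper saturated subsheaf of rank $r+1$. So the map is generically bijective, hence injective, and $\chi(G)=-1$. Its determinant vanishes on a member $C$ of $|L|$. As $C$ is integral, $G$ has length $1$ at its generic point. Moreover $G$ has no non-zero subsheaf of finite length, because such a subsheaf would lift to $E$. Thus $G$ is a torsion free sheaf of rank $1$ on $C$.

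In both cases $h^1(E)=h^2(E)=0$ makes the connecting map bijective. So the extension is universal and $h^1(G)=\dim U$.
\end{proof}

\begin{thm}\label{flop}
We have $\chim(M)=\chim(X^{[g]})$. Moreover there is an isomorphism $Y_0\cong M_0$ which sends $Z$ to $I_{Z/C}\otimes\omega_C$, where $C$ is the unique member of $|L|$ containing $Z$.
\end{thm}
\begin{proof}
Let $S$ be $Y_r$ or $M_r$, let $\mathcal G$ be the universal sheaf on $X\times S$, and let $\pr$ be the projection to $S$. The base is reduced and the numbers $h^i(G)$ are constant. So the spaces $H^i(G)$, and by duality the spaces $\Ext^i(G,\OO_X)$, form vector bundles on $S$, compatibly with base change. As $\Hom(G,\OO_X)=0$, the universal extensions form a family
$$0\to\pr^*\mathcal U\to\mathcal E\to\mathcal G\to0$$
defined over $k$. Here $\mathcal U$ is a subbundle of the bundle $\pr_*\mathcal E$ of rank $2r+1$. The complements of $\mathcal U$ in $\pr_*\mathcal E$ form an affine bundle $A(S)\to S$ of rank $r(r+1)$.

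Since $G$ is simple and $\Hom(E,\OO_X)=0$, an automorphism of a universal extension $E$ which preserves its subspace of sections is a scalar. So by Lemma \ref{BN} the geometric points of $A(Y_r)$, and also those of $A(M_r)$, are the isomorphism classes of triples $(E,U,U')$ with
$$E\text{ $r$-admissible},\qquad H^0(E)=U\oplus U',\qquad\dim U=r,\quad\dim U'=r+1.$$
The resulting bijection is a morphism over $k$ in each direction. Indeed, over $A(S)$ divide $\mathcal E$ by the subsheaf generated by the tautological complement. By Lemma \ref{BN}(2) the evaluation map is injective on every fibre, so the quotient is a flat family of sheaves in the other stratum. Its universal extension is $\mathcal E$, and $\mathcal U$ now serves as the complement.

Thus $A(Y_r)\cong A(M_r)$. Since $\chim(\A^{r(r+1)})=1$, we get $\chim(Y_r)=\chim(M_r)$, and we sum over $r$. For $r=0$ we have $A(S)=S$, and $Z$ is sent to $(I_Z\otimes L)/\OO_X=I_{Z/C}\otimes\omega_C$.
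\end{proof}

\section{The motivic Euler characteristic of the compactified Jacobian}

We now check the two hypotheses of Theorem \ref{PH} for $\pi:M\to B$.

\begin{notn}
For a curve $C$, let $\nu:\widetilde C\to C$ be its normalisation. For $q\in G(X)$ the sheaf $\nu_*\omega_{\widetilde C_q}$ has $\chi=-1$. It defines a closed point $x_q\in M$ above $q$, with residue field $k(q)$. Let $\Sigma=\{x_q:q\in G(X)\}$.
\end{notn}

\begin{lemma}\label{hessian}
The differential $d\pi$ vanishes at $x_q$. The form $h_{x_q}(\lambda)$ is non-degenerate for general $\lambda$, and whenever it is non-degenerate its determinant is
$$(-1)^g\prod_{p\in\mathcal S(C_q)}N_{k(p)/k(q)}(\alpha_p)\in k(q)^\times/k(q)^{\times2}.$$
\end{lemma}
\begin{proof}
After extending scalars we may assume that $k(q)=k$. Let $C=C_q$, and let $Z$ be its reduced scheme of nodes, which has length $g$. The conductor of $C$ is $I_{Z/C}$, so $I_{Z/C}\otimes\omega_C=\nu_*\omega_{\widetilde C}$. This sheaf has no sections, so $h^0(I_Z\otimes L)=1$. Hence $Z\in Y_0$, and $Z$ corresponds to $x_q$ under Theorem \ref{flop}. We may therefore compute on $X^{[g]}$, where $\pi$ sends a subscheme to the member containing it.

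Trivialise $L$ near $Z$, and let $f\in H^0(L)$ be an equation of $C$. At a node $p$, the function $f$ vanishes to order $2$. Its quadratic part $Q_p$ is a binary form on $T_pX$ over $k(p)$, of determinant $-\alpha_p$. Choose a complement $R$ to $kf$ in $H^0(L)$. Evaluation $R\to\prod_pk(p)$ is injective, and it is bijective because both sides have dimension $g$. We use $R$ as a chart of $B$ around $q$, with $\tau\in R$ standing for the curve $f=\tau$.

Over $\kbar$, let $p_1,\dots,p_g$ be the nodes, and take the values $\tau(p_i)$ as coordinates on $R$. Near $Z$ the Hilbert scheme is \'etale locally $X^g$ near $(p_1,\dots,p_g)$. The point $\tau=\pi(z_1,\dots,z_g)$ is the solution of the linear equations $\tau(z_i)=f(z_i)$, whose matrix is the identity when $z_i=p_i$ for all $i$. In coordinates centred at the nodes this gives
$$\tau(p_i)=Q_{p_i}(z_i)+(\text{terms of order at least }3).$$
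In particular $d\pi$ vanishes at $x_q$.

A linear form on $R$ can be written as $\lambda(\tau)=\sum_p\Tr_{k(p)/k}(\lambda_p\tau(p))$ with $\lambda_p\in k(p)$. By the expansion above, the quadratic part of $\lambda\circ\pi$ is
$$\bigoplus_p\Tr_{k(p)/k}\circ(\lambda_pQ_p)\qquad\text{on}\qquad T_ZX^{[g]}=\bigoplus_pT_pX.$$
This form is non-degenerate exactly when all $\lambda_p$ are non-zero. We have $\det\Tr\langle a\rangle=N(a)\det\Tr\langle1\rangle$. So, up to squares, the transfer of a binary form has as determinant the norm of its determinant. The total determinant is therefore $\prod_pN_{k(p)/k}(-\alpha_p)$, and $\sum_p[k(p):k]=g$. Passing to the Hessian multiplies this by the square $2^{2g}$.
\end{proof}

\begin{lemma}\label{fields}
For each closed point $b\in B$ there is a vertical vector field near $\pi^{-1}(b)$ with no zeros on $\pi^{-1}(b)\setminus\Sigma$.
\end{lemma}
\begin{proof}
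Let $B'$ be an affine neighbourhood of $b$ and let $\mathcal C'\to B'$ be the universal curve. A class $\xi\in H^1(\mathcal C',\OO)$ gives a first order deformation of the trivial line bundle, with transition functions $1+\varepsilon\xi$. Tensoring with it is an infinitesimal automorphism of $\pi^{-1}(B')$ over $B'$, that is, a vertical vector field $v_\xi$. The map $H^1(\mathcal C',\OO)\to H^1(C_b,\OO)$ is onto, so we may prescribe the restriction of $\xi$ to $C_b$.

Let $C$ be the geometric fibre at $b$, and let $F\in M$ be a sheaf on $C$. The value of $v_\xi$ at $F$ is the image of $\xi$ under
$$H^1(C,\OO_C)\to H^1(C,\sEnd\,F)\subset\Ext^1_C(F,F).$$
We have inclusions of algebras $\OO_C\subset\sEnd\,F\subset\nu_*\OO_{\widetilde C}$. Their quotients have finite length, so they induce surjections on $H^1$.

If $C$ is not rational, choose $\xi$ with non-zero image in $H^1(\widetilde C,\OO_{\widetilde C})$. Then $v_\xi$ has no zeros on the fibre.

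If $C$ is rational, it is nodal, so there are only finitely many algebras $\mathcal A$ with $\OO_C\subset\mathcal A\subsetneq\nu_*\OO_{\widetilde C}$. Each has $H^1(\mathcal A)\neq0$, since $h^1(\mathcal A)$ is the colength of $\mathcal A$ in $\nu_*\OO_{\widetilde C}$. As $k(b)$ is infinite, we can choose $\xi$ with non-zero image in all these groups. Then $v_\xi$ vanishes at $F$ only if $F$ is the direct image of a line bundle on $\widetilde C\cong\PP^1$. The condition $\chi(F)=-1$ forces $F=\nu_*\omega_{\widetilde C}$, which is the point $x_b$.
\end{proof}

\begin{thm}\label{count}
The set $G(X)$ is finite, and $\chim(M)=\langle(-1)^g\rangle\mathbf W_{\mathcal C}(X)$.
\end{thm}
\begin{proof}
The set of $b\in B$ with $T^*_bB\subset\Lambda$ is closed. It is finite by Lemma \ref{sard}, and it contains $G(X)$ by Lemma \ref{hessian}. So $\Sigma$ is finite, and Lemmas \ref{hessian} and \ref{fields} are the hypotheses of Theorem \ref{PH}.
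\end{proof}

\section{The motivic G\"ottsche formula}

The following identity is due to G\"ottsche \cite{Go}, and its corollary is \cite[Theorem 1.3]{BM}. We include a proof which works over $k$.

\begin{prop}\label{gottsche}
In $K_0(\mathrm{Var}_k)$ we have
$$[X^{[n]}]=\sum_{m_1+2m_2+\cdots=n}[\A^1]^{\,n-\sum m_d}\prod_d[X^{(m_d)}].$$
\end{prop}
\begin{proof}
For a partition $\mu$, let $c(\mu)$ be its size minus its number of parts. The Hilbert scheme of subschemes of $\A^2$ of length $d$ supported at the origin is a disjoint union of cells $\A^{c(\mu)}$, one for each partition $\mu$ of $d$. This is due to Ellingsrud and Str\o mme \cite{ES}; for an arbitrary field see \cite[Corollary 3.1 and Theorem 3.3]{CV}.

Cut $X$ into finitely many locally closed pieces $X_j$, each lying in an open set with a chosen \'etale map to $\A^2$. These maps, followed by translations, identify the formal neighbourhood of $z\in X_j$ with that of the origin, algebraically in $z$. Call a finite subset of $X(\kbar)$ \emph{labelled} if a non-empty partition $\mu_z$ is attached to each of its points $z$. Then a finite subscheme of $X_{\kbar}$ is the same as a labelled set together with a vector in $\A^{c(\mu_z)}$ for each $z$. A labelled set is in turn the same as a sequence of effective $0$-cycles $D_1,D_2,\dots$, almost all zero: the multiplicity of $z$ in $D_d$ is the number of parts of $\mu_z$ equal to $d$.

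Fix the numbers $a=(a_{j,\mu})$ of points of $X_j$ with label $\mu$. They determine $m_d=\deg D_d$ and $n=\sum dm_d$. The labelled sets of type $a$ form a variety $S_a$, namely the quotient of the locus of distinct points in $\prod X_j^{a_{j,\mu}}$ by the free action of $\prod\mathfrak S_{a_{j,\mu}}$. This group permutes the vectors linearly, so they descend to a vector bundle $V_a\to S_a$ of rank $\sum_zc(\mu_z)=n-\sum m_d$. Taking the unions over all $a$ with given $n$, and with given $(m_d)$, we obtain morphisms
$$\coprod V_a\to X^{[n]},\qquad\coprod S_a\to\prod_dX^{(m_d)}$$
which are bijective on geometric points. In characteristic $0$ such a morphism is an isomorphism over a dense open set. By noetherian induction its source and target have the same class, and the formula follows.
\end{proof}

\begin{cor}\label{hilb}
We have $\chim(X^{[n]})=\langle(-1)^n\rangle\gamma_n(X)$ in $\GW(k)$.
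\end{cor}
\begin{proof}
Apply $\chim$, use $\chim(\A^1)=\langle-1\rangle$, and expand the product which defines $\gamma_n(X)$.
\end{proof}

\section{The arithmetic Yau--Zaslow formula}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{count}, Theorem \ref{flop} and Corollary \ref{hilb} give
$$\langle(-1)^g\rangle\mathbf W_{\mathcal C}(X)=\chim(M)=\chim(X^{[g]})=\langle(-1)^g\rangle\gamma_g(X),$$
which proves (a).

Traces and norms are defined for all finite \'etale algebras and commute with extension of scalars \cite{Ro,Ba}. Over a field containing $\sqrt2$ we have
$$1+\langle-2\rangle-\langle2\alpha\rangle=\mathbb H-\langle\alpha\rangle=\langle-\alpha\rangle.$$
So $\mathbf B^{mot}_{\mathcal C}(X)$ has the same image in $\GW(k(\sqrt2))$ as
$$\sum_q\Tr_{k(q)/k}\prod_pN_{k(p)/k(q)}\langle-\alpha_p\rangle=\langle(-1)^g\rangle\mathbf W_{\mathcal C}(X).$$
Together with (a), this proves the first assertion of (b).

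An element of $\GW(k)$ which vanishes over $k(\sqrt2)$ has rank $0$. Its signatures are $0$, because every ordering of $k$ extends to $k(\sqrt2)$. Its discriminant is $1$ or $2$, so it comes from a character of $\mathrm{Gal}_{k^{const}}$ unramified at all odd primes. Such an element lies in $J_g$.
\end{proof}

It remains to show that the change described in Remark \ref{correction} is necessary. Let $\mathbf B'$ be the sum obtained from $\mathbf B^{mot}_{\mathcal C}(X)$ by using the factors $1+N_{k(p)/k(q)}(\langle-2\rangle-\langle2\alpha_p\rangle)$.

\begin{prop}\label{counter}
There is a pair $(X,\mathcal C)$ over $\Q$ with $g=2$, satisfying our standing hypotheses, for which $\mathbf B'\not\equiv\gamma_2(X)\pmod{J_2}$.
\end{prop}
\begin{proof}
Let $X$ be the double plane
$$w^2=(x^2-3y^2)^2u(x,y)+z\,v(x,y,z),$$
where $u$ and $v$ are forms of degrees $2$ and $5$, and let $\mathcal C$ consist of the preimages of lines. It is classical that a general plane sextic is smooth and that its dual curve has only nodes and ordinary cusps. For such a sextic all members of $\mathcal C$ are integral. The rational ones lie over the $324$ bitangents and have two nodes. Over $\mathbb C$ a general sextic can be put in the above form, by moving a bitangent to $z=0$. So the hypotheses hold for $(u,v)$ in a dense open set, and we may choose such a pair over $\Q$ with $u$ positive definite.

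The signatures of $\mathbf B'$ and $\mathbf B^{mot}_{\mathcal C}(X)$ are sums over the real embeddings of the fields $k(q)$. The two terms at an embedding are equal if both nodes are defined over $k(q)$. They are both $1$ if the nodes become complex conjugate. In the remaining case the nodes are conjugate over $k(q)$ and become real, with invariants $\alpha_1,\alpha_2\in\mathbb R^\times$. Let $\epsilon_i\in\{0,-2\}$ be the signature of $\langle-2\rangle-\langle2\alpha_i\rangle$. The term of $\mathbf B'$ then exceeds that of $\mathbf B^{mot}_{\mathcal C}(X)$ by
$$(1+\epsilon_1\epsilon_2)-(1+\epsilon_1)(1+\epsilon_2)=-\epsilon_1-\epsilon_2\geq0.$$
For the member $z=0$ we have $k(q)=\Q$ and $k(p)=\Q(\sqrt3)$, and $\alpha_p=u(\sqrt3,1)$ is totally positive, so the excess is $4$. By Theorem \ref{main}(b), the signature of $\mathbf B'-\gamma_2(X)$ is therefore at least $4$. Elements of $J_2$ have signature $0$.
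\end{proof}

\end{document}
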